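# An elementary proof of the Hulett–Moas–Salvai theorem on screw motions of constant pitch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hulett, Moas and Salvai determined when the system of screw motions of constant pitch is controllable, and found all its sub-Riemannian geodesics. Their proof uses an auxiliary pseudo-Riemannian metric, the Hamiltonian theory of normal geodesics, and the second-order theory of abnormal minimizers. We give a short proof that uses none of these and quotes no theorem of sub-Riemannian geometry or control theory. It needs one bracket identity, linear differential equations and the inverse function theorem. We also obtain short proofs of their two octonionic theorems.

## 1. The theorem

Let $K$ be a nontrivial connected compact semisimple Lie group. Give its Lie algebra $\mathfrak k$ any invariant inner product, for instance minus the Killing form. Thus
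$$[\mathfrak k,\mathfrak k]=\mathfrak k,\qquad \langle p,[q,r]\rangle=\langle [p,q],r\rangle .$$
Let $G$ be one of the following connected matrix groups, with Lie algebra $\mathfrak g$ and identity $I$. Each $x\in\mathfrak k$ determines an infinitesimal rotation, again written $x$, and an infinitesimal translation, written $\varepsilon x$.

| $k$ | $G$ | rotation $x$ | translation $\varepsilon x$ |
|---|---|---|---|
| $1$ | $K\times K$ | $(x,x)$ | $(x,-x)$ |
| $-1$ | $K^{\mathbb C}$ | $x$ | $ix$ |
| $0$ | $\mathfrak k\rtimes_{\mathrm{Ad}}K$ | $(0,x)$ | $(x,0)$ |

In each case $\mathfrak g=\mathfrak k\oplus\varepsilon\mathfrak k$, and brackets are computed by treating $\varepsilon$ as a scalar with $\varepsilon^2=k$.

Fix a pitch $\lambda\in\mathbb R$ and put
$$Dx=(\varepsilon+\lambda)x,\qquad \mathfrak d=D\mathfrak k,\qquad \delta=k-\lambda^2 .$$
Then $\mathfrak g=\mathfrak d\oplus\mathfrak k$. Since $(\varepsilon+\lambda)^2=2\lambda(\varepsilon+\lambda)+\delta$, we have
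$$[Dx,y]=D[x,y],\qquad [Dx,Dy]=2\lambda D[x,y]+\delta[x,y]. \tag{1}$$

A locally Lipschitz curve $\gamma$ in $G$ is *horizontal* if $\gamma^{-1}\dot\gamma=Du$ almost everywhere, with $u(t)\in\mathfrak k$. We call $u$ its *control*. Its speed is $|u|$ and its length is $\int|u|$. A *geodesic* is a horizontal curve of constant speed whose sufficiently short arcs are shortest among horizontal curves with the same endpoints.

**Theorem** ([HMS, Theorems 1.5 and 1.6]).

**(A)** *Any two points of $G$ can be joined by a piecewise smooth horizontal curve if and only if $\lambda^2\ne k$.*

**(B)** *Let $\lambda^2\neq k$. The geodesics with $\gamma(0)=I$ are exactly the curves*
$$\gamma_{x,y}(t)=\exp\big(t(Dx+y)\big)\exp(-ty),\qquad x,y\in\mathfrak k .$$
*Moreover, $\gamma_{x,y}(t)=\exp(tDx)$ for all $t$ if and only if $[x,y]=0$.*

In the notation of [HMS], $X=\varepsilon x$, $Y=\varepsilon y$, $X+\lambda L_X=Dx$ and $L_Y=y$. The last condition is written there as $[X,Y]=0$. For $k=\pm1$ this is the same condition. For $k=0$ all translations commute, so that bracket must be read in $\mathfrak k$, as it is here.

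Geodesics are defined in [HMS] using piecewise smooth curves. Our proof covers both conventions: Section 5 only adds smooth functions to the control, while Section 6 allows all Lipschitz competitors.

## 2. Previous proofs and what is new

In [HMS], controllability follows from a bracket computation, a dimension count and the Chow–Rashevskii theorem. Part (B) has four ingredients:

1. a specially constructed bi-invariant pseudo-Riemannian metric on $G$;
2. the Agrachev–Brockett–Jurdjevic formula for the normal geodesics associated with such a metric [M2, Chapter 11];
3. the general theorems that minimizers are normal or abnormal extremals, and that normal extremals minimize locally;
4. the theorem that distributions of step two have no strictly abnormal minimizers [ABB, Corollary 12.14].

The fourth is the deepest. It rests on the Goh condition, which comes from a second-order analysis of the endpoint map [AS].

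Later work does not remove this dependence. Salvai [S] quotes the classification from [HMS]. Jovanović, Šukilović and Vukmirović [JSV] extend the product formula to chains of subgroups, for normal geodesics only. An, Yan, Zhang and Zhang [AYZZ] exclude strictly abnormal minimizers on all sub-Riemannian geodesic orbit manifolds, by reducing to ingredient 4. I know of no earlier proof of (B) that avoids it.

**What is new** is a proof of (B) that quotes none of the four ingredients.

- We apply Lagrange multipliers in the subgroup with Lie algebra $D\mathfrak l\oplus[\mathfrak l,\mathfrak l]$, where $\mathfrak l$ is generated by the values of the control. An abnormal multiplier is then a vector in $[\mathfrak l,\mathfrak l]$ orthogonal to $[\mathfrak l,\mathfrak l]$, so it vanishes. The same computation gives the formula for the geodesics.
- Local minimality follows from one inequality, (7) below.

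Part (A) already had a short proof. Here the dimension count and the appeal to Chow–Rashevskii are removed. In the octonionic case, a parity argument and a projection replace the two long computations of [HMS].

Several ideas are borrowed. Passing to a subgroup in which a singular curve becomes regular is due to Montgomery [M1], who used it for other distributions on compact groups; see also [DKPSV]. The open-subgroup argument in Section 3 is classical, cf. [JS], as are the multiplier rule and the adjoint equation. Section 6 is a direct form of the classical principle that the second variation is positive on short intervals. For a different alternative to the usual proof of local minimality, see [JR].

Apart from calculus and linear differential equations, we use only the correspondence between Lie subalgebras and connected Lie subgroups. This includes the standard fact that a smooth map into $G$ with values in such a subgroup, closed or not, is smooth as a map into the subgroup.

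## 3. Proof of (A)

If $\delta=0$, then $\mathfrak d$ is the Lie algebra of $K\times\{1\}$, $\{1\}\times K$ or $\mathfrak k\times\{1\}$. Horizontal curves starting at $I$ stay in this proper subgroup.

If $\delta\ne0$, then (1) and $[\mathfrak k,\mathfrak k]=\mathfrak k$ give $\mathfrak d+[\mathfrak d,\mathfrak d]=\mathfrak g$. Let $R$ be the subgroup generated by $\exp\mathfrak d$. Its points are joined to $I$ by piecewise smooth horizontal curves, so by left invariance it suffices to show that $R=G$.

The span of the vectors $\mathrm{Ad}_rX$, for $r\in R$ and $X\in\mathfrak d$, contains $\mathfrak d$. It also contains $[Y,X]=\frac{d}{dt}\big|_0\mathrm{Ad}_{\exp tY}X$ for $X,Y\in\mathfrak d$. So we can choose a basis $X_1,\dots,X_n$ of $\mathfrak g$ among these vectors. The map
$$s\mapsto\exp(s_1X_1)\cdots\exp(s_nX_n)$$
takes values in $R$ and is a local diffeomorphism at $0$. Hence $R$ is an open subgroup of the connected group $G$, and $R=G$. ∎

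## 4. Three formulas

Assume $\delta\neq0$. From now on curves start at $I$ at time $0$, so each is determined by its control.

**The control of $\gamma_{x,y}$.** We have $\gamma_{x,y}^{-1}\dot\gamma_{x,y}=\mathrm{Ad}_{\exp ty}(Dx+y)-y$. By (1), this curve is horizontal with control
$$u(t)=e^{t\,\mathrm{ad}\,y}x, \tag{2}$$
and its speed is $|x|$. The control is constant exactly when $[x,y]=0$. This proves the last sentence of (B).

**Comparing two curves.** Let $\gamma$ and $\eta$ have controls $u$ and $u+w$ on $[0,T]$. Then $\sigma=\eta\gamma^{-1}$ satisfies
$$\dot\sigma=\sigma W,\qquad \sigma(0)=I,\qquad\text{where } W=\mathrm{Ad}_\gamma Dw .$$
Picard iteration gives
$$\sigma(T)=I+\int_0^TW\,dt+\sum_{n\ge2}\ \int_{0<t_1<\dots<t_n<T}W(t_1)\cdots W(t_n)\,dt_1\cdots dt_n. \tag{3}$$
In the operator norm, the $n$-th term is at most $\ell^n/n!$, where $\ell=\int_0^T\|W\|$. The two curves have the same endpoint exactly when $\sigma(T)=I$.

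**The adjoint equation.** Let $\mathfrak l\subset\mathfrak k$ be a subalgebra. By (1),
$$\mathfrak g_{\mathfrak l}=D\mathfrak l\oplus[\mathfrak l,\mathfrak l]$$
is a subalgebra of $\mathfrak g$, and $\mathfrak g_{\mathfrak k}=\mathfrak g$. Let $G_{\mathfrak l}$ be the corresponding connected subgroup. A curve $\gamma$ whose control $u$ takes values in $\mathfrak l$ lies in $G_{\mathfrak l}$.

Given such a curve and $\xi\in\mathfrak g_{\mathfrak l}^*$, define locally Lipschitz functions $a(t)\in\mathfrak l$ and $b(t)\in[\mathfrak l,\mathfrak l]$ by
$$\xi\big(\mathrm{Ad}_{\gamma(t)}(Dv+z)\big)=\langle a(t),v\rangle+\langle b(t),z\rangle\qquad(v\in\mathfrak l,\ z\in[\mathfrak l,\mathfrak l]). \tag{4}$$
Differentiate, using $\frac d{dt}\mathrm{Ad}_\gamma=\mathrm{Ad}_\gamma\circ\mathrm{ad}(Du)$ and (1):
$$\langle\dot a,v\rangle+\langle\dot b,z\rangle=\langle a,\,2\lambda[u,v]+[u,z]\rangle+\delta\langle b,[u,v]\rangle .$$
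By invariance of the inner product, almost everywhere
$$\dot a=[2\lambda a+\delta b,\,u],\qquad \dot b=[a,u]. \tag{5}$$

## 5. Every geodesic is a curve $\gamma_{x,y}$

First let $\gamma:[0,T]\to G$ be a shortest curve of constant speed, with control $u$. By the Cauchy–Schwarz inequality, it minimizes $E(u)=\frac12\int_0^T|u|^2$ among horizontal curves on $[0,T]$ with the same endpoints. Let $\mathfrak l\subset\mathfrak k$ be a subalgebra **of least dimension** containing $u(t)$ for almost every $t$.

Consider the linear map, defined on smooth functions $w:[0,T]\to\mathfrak l$,
$$\Lambda w=\Big(\int_0^T\langle u,w\rangle,\ \int_0^T\mathrm{Ad}_\gamma Dw\Big)\in\mathbb R\times\mathfrak g_{\mathfrak l}.$$
It is not onto. Otherwise, choose $w_1,\dots,w_m$ whose images form a basis. Put $w_s=\sum s_iw_i$, and let $\sigma_s$ correspond to $w_s$ as in (3). By (3), the map
$$\mathbb R^m\to\mathbb R\times G_{\mathfrak l},\qquad s\mapsto\big(E(u+w_s),\,\sigma_s(T)\big)$$
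is smooth, with partial derivatives $\Lambda w_i$ at $0$. By the inverse function theorem, its image contains a neighbourhood of $(E(u),I)$. This gives a curve with the same endpoints and smaller energy, a contradiction.

So there is a nonzero pair $(\nu,\xi)\in\mathbb R\times\mathfrak g_{\mathfrak l}^*$ such that, for all $w$,
$$\nu\int_0^T\langle u,w\rangle=\xi\Big(\int_0^T\mathrm{Ad}_\gamma Dw\Big)=\int_0^T\langle a,w\rangle .$$
Hence $a=\nu u$ almost everywhere. By (5),
$$b\text{ is constant}\qquad\text{and}\qquad\dot a=\delta[b,u].$$

Suppose $\nu=0$. Then $a=0$, so $[b,u(t)]=0$ almost everywhere. The centralizer of $b$ in $\mathfrak l$ is a subalgebra, so by minimality it is all of $\mathfrak l$. Therefore
$$\langle b,[p,q]\rangle=\langle[b,p],q\rangle=0\qquad(p,q\in\mathfrak l).$$
Since $b\in[\mathfrak l,\mathfrak l]$, we get $b=0$. Then $\xi=0$ by (4), a contradiction.

We may thus scale so that $\nu=1$. Then $u=a$ solves $\dot u=[y,u]$ with $y=\delta b$, so $u$ has the form (2).

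Now let $\gamma$ be any geodesic. Apply the above to its short arcs, after a left translation and a shift of time. Near every time, its control has the form (2) for some $x,y$. So the control is real analytic, and the formula valid near $t=0$ holds everywhere. Hence $\gamma=\gamma_{x,y}$. ∎

## 6. Every curve $\gamma_{x,y}$ is a geodesic

Let $\gamma=\gamma_{x,y}$, with control $u$ given by (2). Take $\mathfrak l=\mathfrak k$ in (4), and choose $\xi$ so that $a(0)=x$ and $b(0)=y/\delta$. The pair $(u,y/\delta)$ solves the linear system (5) with these initial values. By uniqueness $a=u$, that is,
$$\xi(\mathrm{Ad}_{\gamma(t)}Dv)=\langle u(t),v\rangle\qquad\text{for all }t\text{ and }v. \tag{6}$$

It suffices to show that $\gamma|_{[0,T]}$ is shortest for some $T>0$. Indeed, the map $g\mapsto\exp(t_0(Dx+y))\,g\,\exp(-t_0y)$ sends $\gamma(t)$ to $\gamma(t_0+t)$. It acts on controls by an orthogonal transformation, so it preserves horizontal curves and their lengths.

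Choose $C$ with $\|\mathrm{Ad}_{\gamma(t)}Dv\|\le C|v|$ for $0\le t\le1$. Then choose $T\in(0,1]$ with
$$2C|x|T\le1,\qquad 2\|\xi\|C^2T<1 .$$
Let $\eta$ be a horizontal curve from $I$ to $\gamma(T)$ that is no longer than $\gamma|_{[0,T]}$. Parametrize it on $[0,T]$ with constant speed, and write its control as $u+w$. Then $|u+w|\le|u|=|x|$ almost everywhere, so
$$|w|\le2|x|,\qquad |w|^2\le-2\langle u,w\rangle .$$

In (3) we have $\sigma(T)=I$ and $\ell\le C\int_0^T|w|\le1$. Therefore
$$\Big\|\int_0^TW\Big\|\le\sum_{n\ge2}\frac{\ell^n}{n!}\le\ell^2 .$$
With (6) and the Cauchy–Schwarz inequality, this gives
$$\int_0^T|w|^2\ \le\ -2\,\xi\Big(\int_0^TW\Big)\ \le\ 2\|\xi\|\ell^2\ \le\ 2\|\xi\|C^2T\int_0^T|w|^2. \tag{7}$$
Hence $w=0$ and $\eta=\gamma|_{[0,T]}$. This completes the proof of the Theorem. ∎

## 7. The octonionic theorems

This section is not needed for the Theorem. On $\mathbb R^7=\operatorname{Im}\mathbb O$, define skew-symmetric operators by
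$$L_xv=x\times v,\qquad (x\wedge y)v=\langle v,x\rangle y-\langle v,y\rangle x,\qquad Z(x,y)=3\,x\wedge y-L_{x\times y}.$$
We use the following standard facts about the cross product [SW, Dr].

- Its structure constants in the standard basis $e_1,\dots,e_7$ are integers.
- $[L_x,L_y]=3\,x\wedge y-2L_{x\times y}$, and $Z(x,y)$ is a derivation of $\times$.
- Any two vectors lie in a subspace $V$ that is closed under $\times$ and isometrically isomorphic to $(\mathbb R^3,\times)$.

Now let $G=\mathbb R^7\rtimes SO(7)$, $\lambda\ne0$ and $Dx=(x,\lambda L_x)$. Define horizontal curves and their lengths as before, with controls in $\mathbb R^7$. We identify $A\in\mathfrak{so}(7)$ with $(0,A)$.

**Proposition** ([HMS, Theorems 1.8 and 1.9]). *This system is controllable. For all $x,y\in\mathbb R^7$, with $Z=Z(x,y)$, the curve $\gamma(t)=\exp(t(Dx+Z))\exp(-tZ)$ is a geodesic.*

*Proof.* We have
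$$[Dx,Dy]-2\lambda D(x\times y)=\lambda^2\big(0,\ 3\,x\wedge y-4L_{x\times y}\big).$$
Express the 21 operators $3\,e_i\wedge e_j-4L_{e_i\times e_j}$, $i<j$, in the basis $e_i\wedge e_j$ of $\mathfrak{so}(7)$. The coefficient matrix is integral and congruent to the identity modulo $2$. Its determinant is odd, hence nonzero. So $\mathfrak d+[\mathfrak d,\mathfrak d]=\mathfrak g$ for $\mathfrak d=D\mathbb R^7$, and the argument of Section 3 gives controllability.

Since $Z$ is a derivation, $\mathrm{Ad}_{\exp tZ}Dv=D(e^{tZ}v)$. Thus $\gamma$ has control $u(t)=e^{tZ}x$. The argument of Section 6 applies, with $Z$ in place of $y$, once we find a covector satisfying (6).

Choose $V$ containing $x$ and $y$. On $V$ we have $x\wedge y=L_{x\times y}$, so $Z|_V=L_z|_V$ with $z=2\,x\times y$. Hence $u(t)=e^{tL_z}x\in V$.

Write the elements of $G$ and $\mathfrak g$ as affine $8\times8$ matrices on $(\mathbb R\oplus V)\oplus V^\perp$, and let $\pi$ extract the upper left $4\times4$ block. For $v\in V$ the matrix $Dv$ is block diagonal, and hence so is $\gamma(t)$. Consequently
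$$\pi(\mathrm{Ad}_\gamma Dv)=\mathrm{Ad}_{\pi\gamma}\,\pi(Dv)\qquad(v\in\mathbb R^7).$$

The curve $\pi\gamma$ is the curve $\gamma_{x,z}$ of the Theorem for $k=0$, $K=SO(V)$ and $\mathfrak k=(V,\times)$. It therefore satisfies (6) with some covector $\xi$. So $\gamma$ satisfies (6) with the covector $\xi\circ\pi$ for all $v\in V$.

For $v\perp V$ we have $\pi(Dv)=0$, because $\langle v\times p,q\rangle=\langle v,p\times q\rangle=0$ for $p,q\in V$. Both sides of (6) then vanish. Thus (6) holds for all $v$. ∎
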